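\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\BMOpar}{\mathrm{BMO}_{\mathrm{par}}}
\newcommand{\Lp}{\dot L^p_{1,1/2}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_p}
\renewcommand{\d}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[The Regularity datum and time differences]{Coordinate independence of
the Regularity datum: a proof by time differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dindo\v{s} recently proved that the space $\Lp$ of parabolic Regularity data on
a Lewis--Murray graph is the same in all graph coordinates. His proof extends the
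datum to a caloric function and applies estimates for parabolic equations with
drift. We give a short proof, for all $1<p<\infty$, which stays on the boundary
and involves no PDE. It rests on a pointwise chain rule for time differences and
on classical real-variable inequalities. The method also shows that the
Lewis--Murray condition is necessary on every $\Lip(1,\frac12)$ graph.
\end{abstract}

\maketitle

\section{Introduction}

Consider a domain $\Omega=\{(x,x_n,t):x_n>\phi(x,t)\}$, where
$\phi:\R^{n-1}\times\R\to\R$ satisfies the $\Lip(1,\frac12)$ condition
\[
 |\phi(x,t)-\phi(y,s)|\le\ell\big(|x-y|+|t-s|^{1/2}\big).
\]
Write $\ell_0:=\|\nabla_x\phi\|_\infty$. A unit vector $\nu\in\R^n$, making an
angle $\theta_\nu$ with $e_n$, is \emph{admissible} if
\[
 d_\nu:=\cos\theta_\nu-\ell_0\sin\theta_\nu>0 .
\]
Given such a $\nu$ and a linear isometry $U:\R^{n-1}\to\nu^\perp$, the boundary
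$\partial\Omega$ has a graph parametrisation
$\pi_\nu(y,t)=(Uy+\phi_\nu(y,t)\nu,\,t)$. For $\nu=e_n$ this is
$\pi(x,t)=(x,\phi(x,t),t)$. Each admissible direction thus produces a norm on
functions $F:\partial\Omega\to\R$,
\[
 \|F\|_{p,\nu}:=\|F\circ\pi_\nu\|_{\Lp},\qquad
 \|f\|_{\Lp}:=\|\nabla f\|_p+\|\dhalf f\|_p ,
\]
with $\nabla$ the spatial gradient. The choice of $U$ does not affect it.

These norms measure the data of the parabolic Regularity problem, as in the work
of Hofmann and Lewis \cite{HL} and Nystr\"om \cite{Nys}, where one direction is
fixed. Dindo\v{s} \cite{Din} asked whether the direction matters. He showed that
it can, and that it does not under the condition $\dhalf\phi\in\BMOpar$ of Lewis
and Murray \cite{LM}. Our purpose is to give a simple proof of the latter result,
\cite[Theorem 1.6]{Din}.

\begin{theorem}\label{T.main}
Suppose that $\phi$ is $\Lip(1,\frac12)$ with constant $\ell$, that
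$\dhalf\phi\in\BMOpar$, and that $\nu$ is admissible. Then $\phi_\nu$ is
$\Lip(1,\frac12)$ and $\dhalf\phi_\nu\in\BMOpar$. For all $1<p<\infty$ and all
measurable $F$ on $\partial\Omega$,
\begin{equation}\label{E.main}
 C^{-1}\|F\|_{p,e_n}\le\|F\|_{p,\nu}\le C\|F\|_{p,e_n},
\end{equation}
where $C=C_0(n,p,\ell,d_\nu^{-1})\big(1+\|\dhalf\phi\|_{\BMOpar}\big)$.
\end{theorem}

In \cite{Din} the assertion about $\phi_\nu$ is taken from the theory of parabolic
uniform rectifiability \cite{BHMN}. For \eqref{E.main}, the caloric extension of
the datum is transported by two Hofmann--Lewis maps. The coefficients of the
resulting equation are shown to satisfy Carleson conditions, and the square
function and half-derivative estimates of \cite{DLP} are applied.

We replace $\dhalf$ by a square function of time differences, for which both
assertions come from pointwise inequalities. The time differences of $\phi_\nu$
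are bounded by those of $\phi$, which gives the first. For the second, we smooth
the datum at the scale of the difference and use the mean value theorem. The
motion of the coordinates then contributes a time difference of the transition map
multiplied by an average of the gradient of the datum. Such a product is
controlled by a Carleson embedding. Beyond textbook facts, we quote only a
one-dimensional theorem of Strichartz from 1967.

The same argument gives a converse, which complements the example in
\cite[Theorem 1.8]{Din}.

\begin{theorem}\label{T.converse}
Let $\phi$ be $\Lip(1,\frac12)$. Suppose that \eqref{E.main} holds for all $F$,
with some constant $C$, for one $p\in(1,\infty)$ and one admissible $\nu\ne e_n$.
Then $\dhalf\phi\in\BMOpar$.
\end{theorem}

The techniques have well-known sources. Smoothing at the scale of the difference
is the idea behind paraproducts and paracomposition \cite{Bon,Ali}.
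Lemma \ref{L.LM} is a variant of Strichartz's description of BMO--Sobolev spaces
by differences \cite{S80}, which has parabolic versions in \cite{DDH,DN}. Another
known description, by affine approximation, also yields the assertion about
$\phi_\nu$; see \cite[\S2]{BHS}. Lemma \ref{L.embed} is a vertical form of the
Carleson embedding of \cite{CMS}, and \eqref{E.error} is one half of the
characterisation of Sobolev spaces by averages \cite{AMV,DN}. We prove each of
these in the form that we need. Proposition \ref{P.chain} is related to Hofmann's
commutator theorem \cite{Hof}, which we do not use. The Dirichlet--Regularity
duality in the second half of \cite{Din} is a separate result and is not treated
here.

Notation and the geometry of the two graphs are in Section \ref{S.notation}, and
the classical inequalities are in Section \ref{S.quoted}. Theorems \ref{T.main}
and \ref{T.converse} are proved in Sections \ref{S.main} and \ref{S.converse}.

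\section{Notation}\label{S.notation}

When $n=1$ only $\nu=e_1$ is admissible, so we assume $n\ge2$. On
$\R^n=\R^{n-1}\times\R$ we use the metric $\max\{|x-y|,|t-s|^{1/2}\}$, and the
word Lipschitz refers to this metric. Its open balls are the cylinders $Q_r(z)$,
and $Q_r:=Q_r(0)$. The space $\BMOpar$ and the uncentred maximal operator $M$ are
taken over these cylinders, and $m_rh(z)$ is the mean of $h$ over $Q_r(z)$. The
maximal operator in $t$ alone is $M^t$.

For a scalar- or vector-valued $g$ put $\delta_\tau g(x,t):=g(x,t+\tau)-g(x,t)$ and
\[
 A_rg(x,t):=\frac1{2r^2}\int_{-r^2}^{r^2}g(x,t+\tau)\d\tau,\qquad
 \omega_rg:=\frac1{2r^3}\int_{-r^2}^{r^2}|\delta_\tau g|\d\tau .
\]
Directly from the definitions,
\begin{equation}\label{E.trivial}
 \omega_r(g\pm h)\le\omega_rg+\omega_rh,\qquad
 |g-A_rg|\le r\,\omega_rg\le|g|+A_r|g| .
\end{equation}
The square functions and the Carleson norm that we use are
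\[
 S_Rg:=\Big(\int_0^R(\omega_rg)^2\frac{\d r}r\Big)^{1/2},\qquad S:=S_\infty,
 \qquad [g]_q:=\sup_{z,R}\frac{\|S_Rg\|_{L^q(Q_R(z))}}{|Q_R|^{1/q}} .
\]
For a family of functions $(g_r)_{r>0}$ we abbreviate
\[
 \tn{g_r}:=\Big\|\Big(\int_0^\infty|g_r|^2\frac{\d r}r\Big)^{1/2}\Big\|_p ,
\]
so that $\|Sg\|_p=\tn{\omega_rg}$. Replacing $g_r$ by $g_{\kappa r}$, with
$\kappa>0$ fixed, leaves this norm unchanged.

\subsection{The graph coordinates}

A \emph{$K$-change of variables} is a bijection
$\Lambda(y,t)=(\lambda(y,t),t)$ of $\R^n$ such that $\Lambda$ and $\Lambda^{-1}$
are Lipschitz with constant $K\ge1$. It is bi-Lipschitz on each time slice, so
\begin{equation}\label{E.cov}
 \int h\circ\Lambda\approx\int h\qquad\text{for }h\ge0,
\end{equation}
with constants depending on $n$ and $K$.

The next lemma follows the argument of \cite[\S2.1]{Din}, except that we keep the
time increment of $\phi$ instead of bounding it.

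\begin{lemma}\label{L.geom}
Let $\phi$ be $\Lip(1,\frac12)$ and let $\nu$ be admissible. Then $\phi_\nu$ is
$\Lip(1,\frac12)$ and $\Lambda:=\pi^{-1}\circ\pi_\nu$ is a $K$-change of
variables, with constants depending only on $\ell$ and $d_\nu^{-1}$. If
$\lambda$ and $\mu$ are the spatial components of $\Lambda$ and $\Lambda^{-1}$,
then
\begin{equation}\label{E.geom}
 \begin{gathered}
 |\delta_\tau\phi_\nu|\le d_\nu^{-1}\,|\delta_\tau\phi|\circ\Lambda,\\
 |\delta_\tau\lambda|=\sin\theta_\nu\,|\delta_\tau\phi_\nu|,\qquad
 |\delta_\tau\mu|=\sin\theta_\nu\,|\delta_\tau\phi| .
 \end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For $X=(x,x_n)$ let $H(X,t):=x_n-\phi(x,t)$. In the direction $\nu$ this function
increases at rate at least $d_\nu$. Hence $\sigma\mapsto H(Uy'+\sigma\nu,s)$ has
exactly one zero, namely $\phi_\nu(y',s)$, and
\[
 d_\nu|\phi_\nu(y',s)-\sigma|\le|H(Uy'+\sigma\nu,s)|
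 \qquad\text{for all }\sigma\in\R.
\]
Take $\sigma=\phi_\nu(y,t)$. Then $Uy+\sigma\nu=(x,\phi(x,t))$ with
$x=\lambda(y,t)$, and we obtain
\[
 d_\nu|\phi_\nu(y',s)-\phi_\nu(y,t)|\le(1+\ell)|y'-y|+|\phi(x,s)-\phi(x,t)| .
\]
This shows that $\phi_\nu$ is $\Lip(1,\frac12)$, and $y'=y$ gives the inequality
in \eqref{E.geom}. The other assertions hold because $\lambda(y,t)$ is the
projection of $Uy+\phi_\nu(y,t)\nu$ onto $\R^{n-1}$, while
$\mu(x,t)=U^{\mathsf T}(x,\phi(x,t))$.
\end{proof}

\subsection{The boundary spaces}\label{ss.spaces}

The multiplier $\dhalf$ is given on $L^p$, in the sense of distributions, by
$\dhalf g=-c\int\delta_\tau g\,|\tau|^{-3/2}\d\tau$ with an absolute constant
$c>0$. For a Lipschitz function $a$ it is defined, as usual, modulo constants. We
use the representative
\begin{equation}\label{E.half}
 \dhalf a=-c\int_\R\big(\delta_\tau a-\one_{|\tau|\ge1}\,\delta_\tau a(0)\big)
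 \frac{\d\tau}{|\tau|^{3/2}} .
\end{equation}
Paired with a test function, the bracket is $O(\min\{|\tau|,1\})$, so the integral
converges. Moving the base point $0$ or the threshold $1$ only adds a constant.

As in \cite{Din,DN}, $\Lp$ is the homogeneous parabolic Sobolev space, and the
norm of a function outside it is $+\infty$. We use its standard properties: it is
a Banach space of locally integrable functions modulo constants, $C_c^\infty$ is
dense in it, and by the Poincar\'e inequality a convergent sequence converges in
$L^1_{\mathrm{loc}}$ after suitable constants are subtracted.

\section{Quoted classical results}\label{S.quoted}

We use freely the maximal theorem, the Vitali covering lemma and the
John--Nirenberg inequality for the cylinders $Q_r(z)$; see \cite{St,CW}. In this
section $1<p<\infty$.

\subsection{The square function of Strichartz}

By \cite[Chapter I, Theorem 2.3]{S67}, a function $g\in L^p(\R)$ has
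$\dhalf g\in L^p(\R)$ if and only if
\[
 \mathcal Sg(t):=\Big(\int_0^\infty\Big(\int_{-1}^1|g(t+\rho h)-g(t)|\d h\Big)^2
 \frac{\d\rho}{\rho^2}\Big)^{1/2}
\]
lies in $L^p(\R)$, and $\|g\|_p+\|\mathcal Sg\|_p\approx\|g\|_p+\|\dhalf g\|_p$.
Applying this to $g(k\,\cdot)$ and letting $k\to\infty$ removes the terms
$\|g\|_p$. The substitution $\rho=r^2$ shows that $\mathcal S=\sqrt8\,S$. Fubini's
theorem therefore gives
\begin{equation}\label{E.Str}
 \|Sg\|_p\approx\|\dhalf g\|_p\qquad\text{for }g\in L^p(\R^n),
\end{equation}
where both sides may be infinite.

\subsection{Two Littlewood--Paley inequalities}

Let $\psi\in C_c^\infty(\R^{n-1})$ have integral zero, put
$\psi_r:=r^{1-n}\psi(\cdot/r)$, and let $*$ denote convolution in $x$. The
Littlewood--Paley inequality \cite[Chapter I, \S6.3]{St}, applied at each time,
gives
\begin{equation}\label{E.LP}
 \tn{\psi_r*h}\lesssim\|h\|_p .
\end{equation}
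We also need Stein's inequality for the time averages,
\begin{equation}\label{E.Stein}
 \tn{A_rg_r}\lesssim\tn{g_r} .
\end{equation}
We recall its proof. For $w\ge0$ we have
$\int|A_rg_r|^2w\le\int|g_r|^2A_rw\le\int|g_r|^2M^tw$. Integrating in $\d r/r$ and
taking the supremum over $\|w\|_{(p/2)'}\le1$ settles $p\ge2$. The case $p<2$
follows by duality, since $A_r$ is symmetric.

\section{Proof of Theorem \ref{T.main}}\label{S.main}

\subsection{The Lewis--Murray condition and time differences}

\begin{lemma}\label{L.LM}
Let $a:\R^n\to\R$ be Lipschitz with constant $L$ and let $1<q<\infty$. Then, with
constants depending only on $n$ and $q$,
\[
 L+[a]_q\approx L+\|\dhalf a\|_{\BMOpar},
\]
where both sides may be infinite.
\end{lemma}

\begin{proof}
All three quantities are unchanged when $a$ is replaced by
\[
 R^{-1}\big(a(x_0+Rx,t_0+R^2t)-a(x_0,t_0)\big).
\]
It is therefore enough to assume $a(0)=0$ and to prove each estimate on the single
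cylinder $Q_1$. Fix $\eta\in C_c^\infty(Q_2)$ with $\one_{Q_1}\le\eta\le1$. We
shall apply \eqref{E.Str} to $b:=\eta a$. Put
\[
 E_\tau:=\delta_\tau b-\eta\big(\delta_\tau a-\one_{|\tau|\ge1}\,\delta_\tau a(0)\big).
\]
For $|\tau|<1$ we have $E_\tau(x,t)=a(x,t+\tau)\,\delta_\tau\eta(x,t)$, so
$|E_\tau|\lesssim L|\tau|\one_{Q_3}$. For $|\tau|\ge1$ we have
$|E_\tau|\le|\delta_\tau b|+4L\eta$. In both cases
\[
 \|E_\tau\|_1+\|E_\tau\|_q\lesssim L\min\{|\tau|,1\}.
\]
Integrate against $|\tau|^{-3/2}\d\tau$. By \eqref{E.half}, and because
$\int_{\R^n}\delta_\tau b=0$, this gives
\begin{equation}\label{E.leibniz}
 \|\dhalf b-\eta\dhalf a\|_q\lesssim L,\qquad
 |\langle\dhalf a,\eta\rangle|\lesssim L .
\end{equation}
For $r<1$ the pointwise bound on $E_\tau$ gives
$|\omega_rb-\eta\,\omega_ra|\lesssim Lr\one_{Q_3}$. For $r\ge1$ we use
$\omega_rb\le(|b|+M^tb)/r$. Hence $\|Sb\|_p$ with $p=q$ and $\|\eta S_1a\|_q$
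differ by at most $CL$. Combining this with \eqref{E.Str} and \eqref{E.leibniz},
\begin{equation}\label{E.local}
 L+\|\eta S_1a\|_q\approx L+\|\eta\dhalf a\|_q .
\end{equation}

If $[a]_q<\infty$, the left side of \eqref{E.local} is $\lesssim L+[a]_q$. This
bounds $\dhalf a$ in $L^q(Q_1)$, and hence bounds its mean oscillation on $Q_1$.

Suppose instead that $N:=\|\dhalf a\|_{\BMOpar}<\infty$. By the second estimate in
\eqref{E.leibniz}, the mean of $\dhalf a$ over $Q_2$ is $O(L+N)$. The
John--Nirenberg inequality then bounds the right side of \eqref{E.local} by
$C(L+N)$, so $\|S_1a\|_{L^q(Q_1)}\lesssim L+N$.
\end{proof}

\subsection{The Carleson embedding}

\begin{lemma}\label{L.embed}
Let $1<p<\infty$, let $[a]_{2p}<\infty$ and let $0\le h\in L^p(\R^n)$. Then
\[
 \tn{\omega_ra\cdot m_rh}\le C(n,p)\,[a]_{2p}\|h\|_p .
\]
\end{lemma}

\begin{proof}
For $\alpha>0$ put
\[
 B_\alpha(z):=\Big(\int_{\{r:\,m_rh(z)>\alpha\}}\omega_ra(z)^2\frac{\d r}r\Big)^{1/2}.
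\]
The cylinders $Q_r(z)$ with $m_rh(z)>\alpha$ have bounded radii and lie in
$\{Mh>\alpha\}$. Vitali's lemma selects disjoint ones $Q_{r_i}(z_i)$ such that each
of these $Q_r(z)$ meets some $Q_{r_i}(z_i)$ with $r\le2r_i$. Thus
$B_\alpha\le\sup_i\one_{Q_{3r_i}(z_i)}S_{3r_i}a$, and
\begin{equation}\label{E.level}
 \int B_\alpha^{2p}\le[a]_{2p}^{2p}\sum_i|Q_{3r_i}|
 \lesssim[a]_{2p}^{2p}\,|\{Mh>\alpha\}| .
\end{equation}
Write $m_rh=\int_0^{Mh}\one_{\{m_rh>\alpha\}}\d\alpha$. The inequalities of
Minkowski and H\"older give, at each point,
\[
 \Big(\int_0^\infty(\omega_ra\cdot m_rh)^2\frac{\d r}r\Big)^{1/2}
 \le\int_0^{Mh}B_\alpha\d\alpha
 \lesssim(Mh)^{1/2}\Big(\int_0^\infty B_\alpha^{2p}\alpha^{p-1}\d\alpha\Big)^{1/(2p)}.
\]
Raise this to the power $p$ and integrate over $\R^n$. By the Cauchy--Schwarz
inequality and \eqref{E.level}, the result is
$\lesssim[a]_{2p}^p\|Mh\|_p^p\lesssim[a]_{2p}^p\|h\|_p^p$.
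\end{proof}

\subsection{The chain rule}

\begin{proposition}\label{P.chain}
Let $1<p<\infty$ and let $\Lambda(y,t)=(\lambda(y,t),t)$ be a $K$-change of
variables with $[\lambda]_{2p}<\infty$. Then, for every $f\in\Lp$,
\[
 \|f\circ\Lambda\|_{\Lp}\le C(n,p,K)\big(1+[\lambda]_{2p}\big)\|f\|_{\Lp}.
\]
\end{proposition}

\begin{proof}
Assume first that $f\in C_c^\infty$. The spatial chain rule and \eqref{E.cov} give
$\|\nabla(f\circ\Lambda)\|_p\lesssim\|\nabla f\|_p$. By \eqref{E.Str} it remains
to bound $\tn{\omega_r(f\circ\Lambda)}$. Fix an even function
$\vartheta\in C_c^\infty(\{|x|<1\})$ of integral one, and split
\[
 f=u_r+e_r,\qquad u_r:=A_r(\vartheta_r*f).
\]

\noindent\emph{Step 1: the error.} The vector-valued function
$\psi(x):=x\vartheta(x)$ has integral zero, and the fundamental theorem of calculus
gives $f-\vartheta_r*f=r\int_0^1\psi_{sr}*\nabla f\d s$. Since
$e_r=(f-A_rf)+A_r(f-\vartheta_r*f)$, it follows from \eqref{E.trivial} that
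\[
 \frac{|e_r|}r\le\omega_rf+\int_0^1A_r|\psi_{sr}*\nabla f|\d s .
\]
Now Minkowski's inequality and \eqref{E.Str}--\eqref{E.Stein} yield
\begin{equation}\label{E.error}
 \tn{e_r/r}\lesssim\|f\|_{\Lp}.
\end{equation}
By \eqref{E.trivial} and \eqref{E.Stein}, every family satisfies
$\tn{\omega_rg_r}\lesssim\tn{g_r/r}$. We apply this to $e_r$ and to
$e_r\circ\Lambda$, and use \eqref{E.cov}, to get
\begin{equation}\label{E.error2}
 \tn{\omega_re_r}+\tn{\omega_r(e_r\circ\Lambda)}\lesssim\|f\|_{\Lp}.
\end{equation}

\noindent\emph{Step 2: the smooth part.} Let $z=(y,t)$ and $|\tau|<r^2$. With
$x=\lambda(y,t)$ and $x'=\lambda(y,t+\tau)$,
\[
 \delta_\tau(u_r\circ\Lambda)(z)=(\delta_\tau u_r)(\Lambda z)
 +\big(u_r(x',t+\tau)-u_r(x,t+\tau)\big).
\]
The segment from $(x,t+\tau)$ to $(x',t+\tau)$ stays within distance $Kr$ of
$\Lambda z$. Put $h:=|\nabla f|\circ\Lambda$ and $\kappa:=K(K+1)$. On this segment
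\[
 |\nabla u_r|\lesssim r^{-n-1}\int_{Q_{(K+1)r}(\Lambda z)}|\nabla f|
 \lesssim m_{\kappa r}h(z),
\]
by \eqref{E.cov}. As $x'-x=\delta_\tau\lambda(z)$, the mean value theorem and
integration in $\tau$ give
\[
 \omega_r(u_r\circ\Lambda)\le(\omega_ru_r)\circ\Lambda
 +C\,\omega_r\lambda\cdot m_{\kappa r}h .
\]

\noindent\emph{Step 3: the sum.} We have $\omega_ru_r\le\omega_rf+\omega_re_r$ and
$\omega_r\lambda\le\kappa^3\omega_{\kappa r}\lambda$. Therefore
\[
 \omega_r(f\circ\Lambda)\le(\omega_rf)\circ\Lambda
 +(\omega_re_r)\circ\Lambda+\omega_r(e_r\circ\Lambda)
 +C\,\omega_{\kappa r}\lambda\cdot m_{\kappa r}h .
\]
Take the norm $\tn{\cdot}$. The first three terms contribute $C\|f\|_{\Lp}$, by
\eqref{E.cov}, \eqref{E.Str} and \eqref{E.error2}. The last contributes
$C[\lambda]_{2p}\|\nabla f\|_p$, by Lemma \ref{L.embed} and \eqref{E.cov}. This
proves the estimate for $f\in C_c^\infty$.

For general $f$, choose $f_j\in C_c^\infty$ and constants $c_j$ with $f_j\to f$ in
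$\Lp$ and $f_j-c_j\to f$ in $L^1_{\mathrm{loc}}$. By the estimate just proved,
$f_j\circ\Lambda$ is a Cauchy sequence in $\Lp$. By \eqref{E.cov},
$f_j\circ\Lambda-c_j\to f\circ\Lambda$ in $L^1_{\mathrm{loc}}$. So the limit in
$\Lp$ is $f\circ\Lambda$, and it satisfies the same estimate.
\end{proof}

\subsection{The two graphs}

\begin{proof}[Proof of Theorem \ref{T.main}]
Let $\Lambda$, $\lambda$ and $\mu$ be as in Lemma \ref{L.geom}, which already shows
that $\phi_\nu$ is $\Lip(1,\frac12)$. By \eqref{E.geom},
$S_R\phi_\nu\le d_\nu^{-1}(S_{KR}\phi)\circ\Lambda$. Since $\Lambda$ maps $Q_R(z)$
into $Q_{KR}(\Lambda z)$, we get $[\phi_\nu]_{2p}\lesssim[\phi]_{2p}$ from
\eqref{E.cov}. The identities in \eqref{E.geom} and Lemma \ref{L.LM} then give
\[
 [\phi_\nu]_{2p}+[\lambda]_{2p}+[\mu]_{2p}\lesssim[\phi]_{2p}
 \lesssim\ell+\|\dhalf\phi\|_{\BMOpar}.
\]
Lemma \ref{L.LM}, applied to $\phi_\nu$, shows that $\dhalf\phi_\nu\in\BMOpar$.
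Finally,
\[
 F\circ\pi_\nu=(F\circ\pi)\circ\Lambda,\qquad
 F\circ\pi=(F\circ\pi_\nu)\circ\Lambda^{-1}.
\]
Proposition \ref{P.chain} for $\Lambda$ and for $\Lambda^{-1}$ shows that if either
pull-back lies in $\Lp$ then so does the other, and that \eqref{E.main} holds with
the stated constant.
\end{proof}

\section{Coordinate independence implies the Lewis--Murray condition}
\label{S.converse}

\begin{proof}[Proof of Theorem \ref{T.converse}]
The hypothesis gives $\|f\circ\Lambda^{-1}\|_{\Lp}\le C\|f\|_{\Lp}$, which we test
on truncated coordinate functions. Fix $Q_R(z_0)$ and write
$\Lambda^{-1}z_0=(y_0,t_0)$. With $\eta$ as in the proof of Lemma \ref{L.LM}, put
\[
 f_j(y,t):=(y-y_0)_j\;\eta\Big(\frac{y-y_0}{2KR},\frac{t-t_0}{(2KR)^2}\Big),
 \qquad 1\le j\le n-1 .
\]
Scaling gives $\|f_j\|_{\Lp}\lesssim|Q_R|^{1/p}$. On $Q_{2R}(z_0)$ the function
$f_j\circ\Lambda^{-1}$ differs from $\mu_j$ by a constant, so
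$S_R\mu_j\le S(f_j\circ\Lambda^{-1})$ on $Q_R(z_0)$. By \eqref{E.Str},
\[
 \|S_R\mu_j\|_{L^p(Q_R(z_0))}\lesssim|Q_R|^{1/p},
\]
uniformly in $z_0$ and $R$. Hence $\sin\theta_\nu\,[\phi]_p=[\mu]_p<\infty$ by
\eqref{E.geom}. As $\sin\theta_\nu>0$, Lemma \ref{L.LM} gives
$\dhalf\phi\in\BMOpar$.
\end{proof}

\end{document}
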